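\documentclass[leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\Div}{Div}
\newcommand{\an}{\mathrm{an}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\fX}{\mathfrak X}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cL}{\mathcal L}
\newcommand{\cO}{\mathcal O}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\bA}{\mathbf A}
\newcommand{\bG}{\mathbf G}
\newcommand{\bP}{\mathbf P}
\newcommand{\eps}{\varepsilon}

\title[Lifting principal divisors on a general curve]{Lifting principal divisors from the skeleton of a general curve with half as many extra zeros and poles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

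\begin{abstract}
Baker and Rabinoff proved that every principal divisor on a skeleton of a non-Archimedean curve of genus $g$ lifts to a principal divisor with at most $g$ extra zeros and $g$ extra poles. We show that $\lceil g/2\rceil+1$ of each suffice, for every skeleton and every principal divisor, when the curve has general good reduction. This holds in all characteristics. Every curve requires at least $\lfloor g/2\rfloor+1$, so the bound is optimal in even genus and within one of optimal in odd genus. Some hypothesis on the curve is necessary, since hyperelliptic curves require $g$. The main ingredient is that on a general curve, every divisor class of degree zero is a difference of effective divisors of degree $\lceil g/2\rceil+1$ avoiding any given finite set. We also give a bound for arbitrary curves in terms of the skeleton, which is optimal for explicit families of Mumford curves.
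\end{abstract}

\maketitle

We fix an algebraically closed field $K$, complete for a nontrivial non-Archimedean valuation, with valuation ring $R$, residue field $k$ and value group $\Lambda$. There is no restriction on characteristics. Curves are projective and connected, and they are smooth unless we call them nodal. The genus $g$ in our theorems is at least $2$.

\section{Introduction}

Let $X$ be a $K$-curve of genus $g$. A semistable model $\fX$ of $X$ determines a metric graph $\Gamma\subset X^{\an}$, called a \emph{skeleton}, and a retraction $\tau\colon X^{\an}\to\Gamma$; see \cite{BPR}. Divisors and tropical meromorphic functions on $\Gamma$ will always be $\Lambda$-rational. The map $\tau_*$ on divisors preserves linear equivalence. Baker and Rabinoff \cite{BR} proved that every principal divisor on $\Gamma$ is the retraction of a principal divisor on $X$. The lift may need extra zeros and poles, which cancel under $\tau_*$.

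Let $e(X)$ be the least integer $e\ge 0$ with the following property: for every skeleton $\Gamma$ of $X$ and all linearly equivalent effective divisors $\bar D_1,\bar D_2$ on $\Gamma$, of any degree $n$, there are linearly equivalent effective divisors $D_1,D_2$ of degree $n+e$ on $X$ with
\[ \tau_*(D_1-D_2)=\bar D_1-\bar D_2 . \]
In this notation, \cite[Theorem~1.1]{BR} says that $e(X)\le g$. Our main result roughly halves this bound for a curve with general reduction.

\begin{thm}\label{thm:main}
There is a dense Zariski open subset $U\subset M_{g,k}$ such that every $K$-curve $X$ with good reduction in $U$ satisfies
\[ e(X)\le \lceil g/2\rceil+1 . \]
In fact, let $\Gamma$ be any skeleton of $X$ and let $D\in\Div(X)$ be any divisor such that $\tau_*D$ is principal. Then there are effective divisors $E_1,E_2$ of degree $\lceil g/2\rceil+1$, all of whose points retract to the vertex of genus $g$, such that $D+E_1-E_2$ is principal.
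\end{thm}

The bound is smaller than $g$ for all $g\ge4$. The next theorem shows that it is essentially the best possible for any curve, and that it does not hold for all curves.

\begin{thm}\label{thm:lower}
Every $K$-curve $X$ of genus $g$ satisfies $e(X)\ge\lfloor g/2\rfloor+1$. If $X$ is hyperelliptic then $e(X)=g$.
\end{thm}

\begin{cor}\label{cor:main}
Let $X$ have good reduction in $U$.
\begin{enumerate}
\item If $g$ is even then $e(X)=g/2+1$.
\item A tropical meromorphic function with $n$ zeros on a skeleton of $X$ is the restriction of $-\log|f|$ for some $f\in K(X)^\times$ of degree at most $n+\lceil g/2\rceil+1$.
\end{enumerate}
\end{cor}

For odd $g$ the two theorems give $e(X)\in\{(g+1)/2,\,(g+3)/2\}$. We do not decide between these values.

Theorem~\ref{thm:main} rests on a statement about algebraic curves which involves no valuation. The corresponding statement with $g$ in place of $\lceil g/2\rceil+1$ holds on every curve, and is the geometric lemma used in \cite[\S7]{BR}.

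\begin{thm}\label{thm:difference}
Let $C$ be a general curve of genus $g$ over an algebraically closed field. For every $L\in\Pic^0(C)$ and every finite set $S\subset C$, there are effective divisors $E_1,E_2$ of degree $\lceil g/2\rceil+1$, supported outside $S$, with $L\cong\cO(E_1-E_2)$.
\end{thm}

Finally, we refine the bound $g$ for arbitrary curves using the shape of the skeleton.

\begin{thm}\label{thm:graph}
Let $X$ be any $K$-curve of genus $g$, with a skeleton $\Gamma$. Let $S$ be a set of trivalent vertices of genus zero, such that the three edges at each $v\in S$ lead into three different connected components of $\Gamma\setminus S$. If $\Gamma\setminus S$ has $c$ components, then
\[ e(X)\le g-|S|+c-1 . \]
In particular, every Mumford curve with skeleton the complete bipartite graph $K_{3,m}$, with any edge lengths, has $e(X)=g/2+1$.
\end{thm}

The case $S=\emptyset$ is the bound of \cite{BR}.

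Jell \cite[Theorem~C]{Jell} proved a variant of the lifting theorem for Mumford curves, in which $g$ points are placed over a prescribed break divisor. Karwa and Rabinoff \cite{KR} extended the argument of \cite{BR} to $K$-tropical curves. We are not aware of published work that lowers the number $g$.

\section{The analogy with Brill--Noether theory; plan of the proof}

\subsection{Difference maps}
The number $\lceil g/2\rceil+1$ is the gonality of a general curve $C$. For $L=\cO_C$, two general fibers of a pencil of this degree give disjoint divisors as in Theorem~\ref{thm:difference}. The theorem says that no other line bundle needs a larger degree.

The difference map $C^e\times C^e\to\Pic^0(C)$ is surjective once $2e\ge g$. Its images for smaller $e$ are the difference varieties studied in \cite{FMP,FK}. Surjectivity is not enough for us. A skeleton can have edges pointing towards any finite set of points of the reduction, and the extra zeros and poles must avoid these points. We therefore need, in \emph{every} fiber, a component on which no point is fixed. In order to lift, we also need this component to have the expected dimension. For torsion classes on a general curve in characteristic zero, a theorem of Kempf \cite{Kempf} shows that the difference map is smooth at disjoint pairs of divisors. Other fibers can have excess components of disjoint pairs. This already happens in genus $4$, over the difference of the two trigonal pencils.

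\subsection{Plan}
In \S\ref{sec:mobile} we show that the existence of such a component passes from the special fiber of a model to the generic fiber. We then degenerate $C$ to a projective line with $\lfloor g/2\rfloor$ further lines, each attached at three points, and with one more node if $g$ is odd. Attaching such a ``tripod'' raises the genus by two and the gonality by at most one; this is the device used by Cools and Draisma \cite{CD} for metric graphs.

For most limit line bundles we can put two points on each tripod and two free points on the central line. For two tropical classes, however, a tripod carries just one point and imposes a linear condition on the central line. Arbitrarily many such conditions may occur, and we have no control over their coefficients. They are solved in \S\ref{sec:linear} by a second degeneration, in which they collide in pairs. Theorem~\ref{thm:difference} is proved in \S\ref{sec:general}, Theorems~\ref{thm:main} and~\ref{thm:lower} in \S\ref{sec:number}, and Theorem~\ref{thm:graph} in \S\ref{sec:graph}.

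\section{Mobile representatives}\label{sec:mobile}

Let $Y$ be a nodal curve of arithmetic genus $g$ over an algebraically closed field, and let $L$ be a line bundle on $Y$. We write $\Pic^0(Y)$ for the group of line bundles of multidegree zero. Fix irreducible components $C_1,\dots,C_N$ of $Y$, with repetitions allowed, and signs $\eps_i=\pm1$, such that $\sum\eps_i[C_i]$ is the multidegree of $L$. Consider
\[ \delta\colon \prod_{i=1}^N(C_i\cap Y^{\mathrm{sm}})\longrightarrow\Pic^0(Y),\qquad w\longmapsto\cO\Big(\sum\eps_iw_i\Big)\otimes L^{-1}. \]
A point of $\delta^{-1}(0)$ is a \emph{representative} of $L$. Its coordinates are called zeros or poles according to their signs.

A representative $w$ is \emph{mobile} if every irreducible component of $\delta^{-1}(0)$ through $w$ has dimension $N-g$ and has no constant coordinate. Equivalently, for each $i$ the fiber of $(\delta,\pr_i)$ through $w$ has dimension $N-g-1$ at $w$, which is the least possible. This is an open condition. If $L$ has a mobile representative, then it has one avoiding any given finite subset of $Y$.

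\begin{lem}\label{lem:lift}
Let $\cL$ be a line bundle on a semistable model $\fX$ of $X$. Every mobile representative of $\cL_k$ is the reduction of a mobile representative of $\cL_K$.
\end{lem}

\begin{proof}
The scheme $\Pic^0_{\fX/R}$ is smooth and separated of relative dimension $g$ \cite[Theorem~9.4/1]{BLR}. The map $\delta$ extends to a morphism from the product of the smooth $R$-schemes $X\cup(C_i\cap\fX_k^{\mathrm{sm}})$ to $\Pic^0_{\fX/R}$. At a mobile representative $w$, the morphism $\delta_k$ of smooth varieties has fiber dimension $N-g$, so it is flat. By the fiberwise criterion, $\delta$ is flat at $w$. Hence $\delta^{-1}(0)$ is flat and finitely presented over $R$ near $w$. As $R$ is henselian and $K$ is algebraically closed, $w$ lifts to an $R$-point of $\delta^{-1}(0)$. The resulting $K$-point is mobile, because the fiber dimension of $(\delta,\pr_i)$ is upper semicontinuous.
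\end{proof}

Let $J$ be the Jacobian of $X$. By \cite[\S6]{BR}, for any skeleton $\Gamma$ the kernel of the map $J(K)\to\Jac(\Gamma)$ induced by $\tau_*$ is $J_0(K)$, where $J_0\subset J^{\an}$ is a compact analytic domain independent of $\Gamma$. By \cite[Theorem~5.1]{BL}, $J_0(K)$ is the group of line bundles which extend to $\fX$ with multidegree zero. We use this in the following form.

\begin{lem}\label{lem:extend}
Let $D\in\Div(X)$. If $\tau_*D$ is linearly equivalent to a divisor $\bar D$ supported on the vertices of the model $\fX$, then $\cO(D)$ extends to $\fX$ with multidegree $\bar D$.
\end{lem}

\begin{proof}
Lift $\bar D$ to a divisor $D_0$ whose points reduce to smooth points of $\fX_k$. The closure of $D_0$ is a Cartier divisor of multidegree $\bar D$, and $\cO(D-D_0)\in J_0(K)$.
\end{proof}

We say that a smooth curve has \emph{property $(M_e)$} if each of its line bundles of degree zero has a mobile representative with $e$ zeros and $e$ poles.

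\begin{lem}\label{lem:open}
Let $k$ be any algebraically closed field. If some curve of genus $g$ over an algebraically closed extension of $k$ has property $(M_e)$, then so do all curves in a dense open subset of $M_{g,k}$.
\end{lem}

\begin{proof}
Let $\mathcal C\to H$ be the universal family of smooth tricanonical curves over $k$. The base $H$ is smooth and irreducible \cite{DM}. Let $\delta\colon\mathcal C^{2e}\to\Pic^0_{\mathcal C/H}$ be the relative difference map. The points $w$ which are mobile representatives of $\delta(w)$ form an open set on which $\delta$ is flat, so their image is open. The complement of this image is proper over $H$. Thus the locus in $H$ where $(M_e)$ fails is closed. It is invariant under change of coordinates, and by hypothesis it is not all of $H$.
\end{proof}

\section{Linear conditions on rational functions}\label{sec:linear}

Let $\Omega$ be an algebraically closed field. By a \emph{form} we mean a finite linear combination $\phi\mapsto\sum\lambda_j\phi(a_j)$ of evaluations at distinct points of $\Omega$. Since the functions $y\mapsto1/(a_j-y)$ are linearly independent,
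\begin{equation}\label{eq:cauchy}
\text{a nonzero form does not annihilate $1/(t-y)$ for general $y$.}
\end{equation}
Let $P\subset\Omega$ consist of three points. An irreducible family of rational functions $\phi$ \emph{spans at $P$} if no nonzero form supported on $P$ annihilates its general member. This property is unchanged on multiplying the family by a fixed function which is invertible on $P$. The families $1/(t-y)$ and $(t-y_1)(t-y_2)$ span at every $P$.

Let $V$ be a finite set. For $v\in V$ let $P_v=\{a_{v1},a_{v2},a_{v3}\}\subset\Omega$, and put $A_v=\prod_j(t-a_{vj})$. We assume that the elements $a_{vj}$ are algebraically independent over the prime field.

\begin{prop}\label{prop:linear}
Let $V_1\subset V$ have $n$ elements. For each $v\in V_1$ let $\ell_v$ be a form supported on $P_v$ with three nonzero terms. Then there are a subset $I\subset V_1$ and signs $\eps_1,\dots,\eps_{|I|+2}$ with sum $2n-3|I|$ for which the following holds. Put $\phi_w=\prod_i(t-w_i)^{\eps_i}$. The variety of all $w\in(\bA^1\setminus\bigcup_vP_v)^{|I|+2}$ with
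\begin{equation}\label{eq:system}
\ell_v\Big(\phi_w\Big/\prod_{u\in V_1\setminus I}A_u\Big)=0\qquad(v\in I)
\end{equation}
has a two-dimensional irreducible component $Z$ on which:
\begin{enumerate}
\item[(i)] no coordinate $w_i$ is constant;
\item[(ii)] for $v\in I$, the point $\phi_w|_{P_v}\in\bP^2$ is not constant;
\item[(iii)] $1/\phi_w$ spans at $P_v$ for $v\notin I$, and $\phi_w$ spans at $P_v$ for $v\notin V_1$.
\end{enumerate}
\end{prop}

The proof occupies the rest of this section.

\subsection{A pair of conditions}\label{par:pair}
Here we work over an algebraically closed field $\kappa$, on a line with coordinate $s$. Let $P,P'$ be triples whose six points are algebraically independent over the prime field, and let $A,B$ be their monic cubic polynomials. Then
\[ B-A=c\,Q_0, \]
where $c\neq0$ and $Q_0$ is a monic quadratic with distinct roots outside $P\cup P'$. Let $\ell,\ell'$ be nonzero forms supported on $P,P'$ respectively. They may have fewer than three terms. Put
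\[ \alpha(y)=\ell\big(1/(y-s)\big),\qquad\beta(y)=\ell'\big(1/(y-s)\big),\qquad\gamma=(\alpha,\beta). \]
The degree of $\alpha$ is the number of terms of $\ell$, and likewise for $\beta$.

Call the pair \emph{exceptional} if $\ell$ annihilates $1/B$ and $s/B$, and $\ell'$ annihilates $1/A$ and $s/A$. This determines both forms up to scalars, namely by $\alpha=B/A-1$ and $\beta=A/B-1$. In particular both forms then have three terms.

We will treat a pair in one of the four \emph{modes} below. Each mode has as many equations as unknowns, and we call the unknowns \emph{bound points}. If there are two of them, $Q$ denotes the monic quadratic with these roots. The rational function $\psi$ is a parameter. The \emph{excess} of a mode with $j$ equations is the number of its zeros, minus the number of its poles, minus $4-3j$.
\[
\begin{array}{c|l|l|r}
\text{mode}&\text{bound points}&\text{equations}&\text{excess}\\ \hline
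(a)&\text{one zero }x&\ell\big((s-x)\psi/B\big)=0&0\\
(b)&\text{two poles }y_1,y_2&\ell(\psi/Q)=\ell'(\psi/Q)=0&0\\
(+)&\text{two zeros}&\ell(\psi Q)=\ell'(\psi Q)=0&4\\
(-)&\text{none}&\text{none}&-4
\end{array}
\]
In mode $(b)$ the poles are required to lie outside $P\cup P'$.

\begin{lem}\label{lem:isolated}
Suppose that $Q$ has distinct roots and is a non-isolated solution of $\ell(1/Q)=\ell'(1/Q)=0$. Then either the pair is exceptional, or both forms have two terms and $Q\ne Q_0$.
\end{lem}

\begin{proof}
By partial fractions, the equations say that $\gamma(y_1)=\gamma(y_2)$. So $\kappa(\alpha,\beta)$ is a proper subfield of $\kappa(y)$. Its index $d$ divides the degrees of $\alpha$ and $\beta$, which are at most $3$. Hence both degrees equal $d$, and $\alpha,\beta$ define the same pencil. This pencil is spanned by their polar divisors.

If $d=3$, then $\alpha$ is an affine function of $B/A$ which vanishes at infinity, so it is a multiple of $B/A-1$. The same argument applies to $\beta$, and the pair is exceptional.

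If $d=2$, write $A=(s-a)A_1$ and $B=(s-b)B_1$, where $A_1,B_1$ define the polar divisors. Then $Q$ is a linear combination of $A_1$ and $B_1$. If $Q=Q_0$, we obtain an identity $(s-b')B_1=(s-a')A_1$. This is impossible for coprime quadratics.
\end{proof}

For $\psi=1$ we now single out an isolated solution in certain modes, called the \emph{initial solution}.
\begin{itemize}
\item If $\ell(1/B)\ne0$, mode $(a)$ has a unique solution. If $\ell'(1/A)\neq0$, the same holds after interchanging the two triples.
\item Suppose $\ell(1/B)=\ell'(1/A)=0$ and the pair is not exceptional. Then $Q_0$ is a solution in mode $(b)$, since $cQ_0$ equals $B$ on $P$ and $-A$ on $P'$. It is isolated by Lemma~\ref{lem:isolated}.
\item Suppose the pair is exceptional. At infinity we have $\alpha=c/y+c'/y^2+\cdots$ and $\beta=-c/y+(c^2-c')/y^2+\cdots$. Hence
\begin{equation}\label{eq:det}
\ell(1)\ell'(s)-\ell(s)\ell'(1)=c^3\neq0,
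\end{equation}
and mode $(+)$ has a unique solution $Q$.
\end{itemize}
Thus a non-exceptional pair has an available mode of excess $0$, and an exceptional pair has one of excess $4$. Mode $(-)$ is always available.

\subsection{Colliding the triples in pairs}
Divide $V_1$ into $r=\lfloor n/2\rfloor$ pairs, leaving one element $v_0$ if $n$ is odd. The proposition is insensitive to enlarging $\Omega$, so we may adjoin independent transcendentals $\varpi,q_1,\dots,q_r$. For $v$ in the $i$th pair write $a_{vj}=q_i+\varpi b_{vj}$, and for all other $v\in V$ put $b_{vj}=a_{vj}$. The elements $\varpi,q_i,b_{vj}$ are algebraically independent. Extend the $\varpi$-adic valuation of the field they generate to a real valuation of $\Omega$. Let $\Omega^\circ$ be its valuation ring and $\kappa$ its residue field.

Let $\cA$ be the blow-up of $\bA^1_{\Omega^\circ}$ along the ideals $(t-q_i,\varpi)$. Its special fiber consists of an affine line $C_0$ and projective lines $C_1,\dots,C_r$. The line $C_i$ has coordinate $s=(t-q_i)/\varpi$, and its point $s=\infty$ is the point $q_i$ of $C_0$. The two triples of the $i$th pair reduce to triples $P,P'$ on $C_i$, and the other triples reduce to $C_0$. Scale each form so that its reduction is defined and nonzero. The $i$th pair then gives data $(P,P',\ell,\ell')$ as in \S\ref{par:pair}.

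Suppose we have chosen a mode for each pair. We put into $I$ those elements whose equations occur in these modes. If $n$ is odd, we either put $v_0$ into $I$ and give it one bound pole, or leave it out of $I$. The coordinates of $w$ are the bound points together with two \emph{free points}. The signs have sum $2n-3|I|$ exactly when
\begin{equation}\label{eq:balance}
\sum(\text{excesses})+\sum(\text{signs of the free points})=
\begin{cases}2&\text{if $n$ is odd and $v_0\notin I$,}\\0&\text{otherwise.}\end{cases}
\end{equation}

Let $\cB$ be the product of two copies of $\cA$, with the sections $P_v$ for $v\in I$ removed. It parametrizes the free points. It is normal, being flat with smooth generic fiber and reduced special fiber. We describe the bound points of the $i$th pair by the coordinate $s$ of $C_i$. We describe the bound pole of $v_0$ by $t$, and require it to avoid the $q_i$.

The equation \eqref{eq:system} for $v$ involves $w_i$ only through the point
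\[ (a_{v1}-w_i:a_{v2}-w_i:a_{v3}-w_i). \]
This defines a morphism from $\cA\setminus P_v$ to the torus of $\bP^2$. On the special fiber it is constant on each component other than the one carrying $P_v$. If $P_v$ lies on $C_i$ with $i\geq1$, this constant is $(1:1:1)$. So, after clearing denominators in the bound pole of $v_0$, the system \eqref{eq:system} extends over $\Omega^\circ$. The equations of the $i$th pair reduce to those in the table, where $\psi$ is the product of the factors $(s-w)^{\pm1}$ over the free points $w$ lying on $C_i\setminus\{q_i\}$.

Let $\cZ$ be the open part of the solution scheme on which the projection to $\cB$ is quasi-finite. There are as many equations as bound points. Hence $\cZ$ is a relative complete intersection, and so is flat over $\cB$. Every irreducible component $\cZ_1$ of $\cZ$ therefore dominates $\cB$. Since $\cB$ is normal, Zariski's main theorem and the going-down theorem give:
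\begin{equation}\label{eq:down}
\text{generizations lift along }\cZ_1\to\cB .
\end{equation}

We say that a free point \emph{visits} the $i$th pair if the special fiber of $\cZ_1$ has an irreducible subvariety with two properties. At its generic point, this free point is generic on $C_i$ and the other free point is not on $C_i$. At some point of it, this free point equals $q_i$, the other is not on $C_i$, and the bound points of the pair form the initial solution. By \eqref{eq:down}, a visit takes place as soon as $\cZ_1$ contains a point of the second kind.

\subsection{The choice of a component}\label{par:choice}
We now choose the modes and a surface $\Sigma$ in the special fiber of $\cZ$, and let $\cZ_1$ be any component of $\cZ$ containing $\Sigma$. Unless we say otherwise, the bound points of every pair form the initial solution along $\Sigma$. The component $Z$ will be given by the generic fiber of $\cZ_1$, which has dimension two.

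If a coordinate is constant on the generic fiber of $\cZ_1$, then it is constant on the special fiber. Likewise, a space of linear relations among the values of $\phi_w^{\pm1}$ on $P_v$ reduces to a space of relations of the same dimension. So each assertion in (i)--(iii) may be checked on any convenient subvariety of the special fiber of $\cZ_1$.

The free points are never constant. In this subsection we check the assertions which concern the triples on $C_0$, and we establish the visits needed for the pairs.

\smallskip\noindent
\emph{Case 1: $r$ is even, or some pair is not exceptional.}
Give the exceptional pairs the modes $(+)$ and $(-)$ alternately, starting with $(+)$. If their number is odd, give one non-exceptional pair the mode $(-)$. Give all other pairs their mode of excess $0$. Take a free zero $z$ and a free pole $y$, and put $v_0$ into $I$ if $n$ is odd. Then \eqref{eq:balance} holds.

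If $n$ is even, let $\Sigma=C_0\times C_0$. Both free points visit every pair. On $C_0$, the function $\phi_w$ is a fixed function times $(t-z)/(t-y)$. So $\phi_w$ and $1/\phi_w$ span at every triple on $C_0$.

Suppose $n$ is odd. Let $y'$ be the bound pole of $v_0$, and let $P_0=\{a_1,a_2,a_3\}$ be the reduction of its triple. For $z,y\in C_0$ the reduced equation of $v_0$ is
\begin{equation}\label{eq:leftover}
\sum_j\lambda_j\,\frac{a_j-z}{a_j-y}\prod_{l\ne j}(a_l-y')=0,
\end{equation}
where $\lambda_j$ are the coefficients of a fixed nonzero form $\ell_0$. For $z,y\notin P_0$ the left side is a nonzero polynomial in $y'$, so all solutions lie in $\cZ$.

Let $M\subset C_0$ consist of the $q_i$ and the points of the other triples on $C_0$. We claim that \eqref{eq:leftover} has an irreducible surface $\Sigma$ of solutions which contains, for each $q\in M$, a point with $y=q$ and $z,y'\notin M$, and a point with $z=q$ and $y,y'\notin M$.

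If some $\lambda_j$ vanishes, take the surface $y'=a_j$. Otherwise put $Q=(t-y)(t-y')$, and take the graph $z=\ell_0(t/Q)/\ell_0(1/Q)$. For $y=q$ and general $y'$, \eqref{eq:cauchy} shows that $z$ is finite and lies outside $M\cup P_0$. For $z=q$ and general $y$, \eqref{eq:cauchy} shows that \eqref{eq:leftover} has degree two in $y'$ and has no root in $M$. It has no root in $P_0$, because all $\lambda_j$ are nonzero. At a root we have $\ell_0(1/Q)\neq0$. Otherwise $\ell_0$ would annihilate both $1/Q$ and $(t-q)/Q$, and hence $1/(t-y)$. So this point lies on the graph, which proves the claim.

By the claim, both free points visit every pair. At any other triple on $C_0$, the values of $\phi_w$ have all three coordinate points of $\bP^2$ as limits, and so do those of $1/\phi_w$. Hence both span there.

It remains to treat $v_0$. Put $\rho=(t-y')\phi_w$. Since $z$ and $y$ are independent on $\Sigma$, both $\rho$ and $1/\rho$ span at $P_{v_0}$. If $y'$ were constant on the generic fiber, the equation of $v_0$ would be a nontrivial linear relation on $\rho|_{P_{v_0}}$. If $\phi_w|_{P_{v_0}}$ were constant in $\bP^2$, then $\rho|_{P_{v_0}}$ would lie in a fixed plane. So neither is constant.

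\smallskip\noindent
\emph{Case 2: all pairs are exceptional, $r$ is odd, and $n$ is odd.}
Use the modes $(+)$ and $(-)$ with total excess $4$. Leave $v_0$ out of $I$ and take two free poles $y,y'$. Then \eqref{eq:balance} holds. Let $\Sigma=C_0\times C_0$. Both $\phi_w$ and $1/\phi_w$ span at every triple on $C_0$, and a free pole visits every pair.

Applying \eqref{eq:down} at $y=y'=q_i$, we can also move both free poles to general points of $C_i$. For a pair in mode $(-)$, the values of $1/\phi_w$ on $P$ and $P'$ are then those of $(s-y)(s-y')$. This proves (iii) for such pairs.

\smallskip\noindent
\emph{Case 3: all pairs are exceptional, $r$ is odd, and $n$ is even.}
Give the first pair mode $(b)$, and give the others the modes $(+)$ and $(-)$ in equal numbers. Take a free zero $z$ and a free pole $y$. Then \eqref{eq:balance} holds.

The first pair has no initial solution in mode $(b)$. Instead we put $z$ and $y$ on $C_1$, and let $y+y_1+y_2$ be a fiber of $B/A$. Then $\psi/Q$ is proportional to $(s-z)/(B-\lambda A)$ for some $\lambda\ne0$, and both forms annihilate this function. Suppose $z\ne y$ and $y_1\ne y_2$, allowing $z$ or $y$ to be $q_1$. The forms $\ell(\psi\,\cdot)$ and $\ell'(\psi\,\cdot)$ have three terms. They are not an exceptional pair, since $\psi$ is not constant on $P$. By Lemma~\ref{lem:isolated}, such a point lies in $\cZ$.

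Let $\Sigma$ be an irreducible component of this locus. On $\Sigma$ the poles $y_1,y_2$ move, and so do the values $(s-z)/B$ on $P$ and $(s-z)/A$ on $P'$. This proves (i) and (ii) for the first pair.

The choice of an ordering of $y_1,y_2$ is a finite flat cover, and $Q_0$ has distinct roots. Hence $\Sigma$ contains a point with $z=q_1$ and $y$ general, and a point with $y=q_1$ and $z$ general. By \eqref{eq:down}, the free point at $q_1$ can be moved along $C_0$ while the other stays fixed. This does not change any reduced equation, so the bound points stay at their isolated solutions. Thus $\cZ_1$ contains a curve on which only $z$ moves, running over $C_0$, and likewise for $y$. It follows that $\phi_w$ and $1/\phi_w$ span at every triple on $C_0$, and that both free points visit every other pair.

\subsection{The remaining assertions}
We check (i)--(iii) for the pairs not yet treated. A visiting zero is denoted by $z$, so that $\psi=s-z$. A visiting pole is denoted by $y$, so that $\psi=1/(s-y)$.

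\smallskip\noindent
\emph{Mode $(-)$.} During the visit of a zero, $1/\phi_w$ has the values of $1/(s-z)$ on $P$ and on $P'$. So it spans at both.

\smallskip\noindent
\emph{Mode $(+)$.} During the visit of a pole, $\phi_w$ is proportional to
\[ \frac{Q}{s-y}=(\text{a monic linear polynomial})+\frac{Q(y)}{s-y}. \]
By \eqref{eq:det} we have $Q(y)\ne0$. Let $\mu$ be any form annihilating all these functions. By \eqref{eq:det}, we can subtract a combination of $\ell$ and $\ell'$ from $\mu$ so that it annihilates $1$ and $s$. The result annihilates $1/(s-y)$, so it is zero by \eqref{eq:cauchy}. Thus $\mu\in\langle\ell,\ell'\rangle$.

Now $\ell$ and $\ell'$ have three terms each and disjoint supports. So this space contains no single evaluation, which proves (i). Its forms supported on $P$ are the multiples of $\ell$, and similarly for $P'$. This proves (ii).

\smallskip\noindent
\emph{Mode $(a)$.} Let $v\in I$ correspond to $P$, and let $\rho$ be $\phi_w$ with the factor of the bound zero $x$ removed. The two visits show that $\rho$ and $1/\rho$ span at $P_v$. If $x$ were constant on the generic fiber, the equation of $v$ would be a linear relation on $\rho|_{P_v}$. This relation would be nontrivial because $\ell_v$ has three terms. If $\phi_w|_{P_v}$ were constant in $\bP^2$, then $(1/\rho)|_{P_v}$ would lie in a fixed plane. This proves (i) and (ii).

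We must also show that $1/\phi_w$ spans at $P'=\{b_1,b_2,b_3\}$. If $\ell$ has one term, then $x$ is constant on the special fiber, and the visit of a zero gives the result. Otherwise we use the visit of a pole. The equation becomes
\[ x=y-\frac{\ell(1/B)}{\ell\big(1/((y-s)B)\big)} . \]
This function $x(y)$ is not constant, by \eqref{eq:cauchy} applied to the nonzero form $\ell((s-x)\,\cdot\,/B)$. It satisfies $x(b_j)\ne b_j$, since the denominator is finite at $b_j$. Let $y$ tend to a point of $\bP^1$ where $x(y)=b_j$. Then
\[ \Big(\frac{b_1-y}{b_1-x}:\frac{b_2-y}{b_2-x}:\frac{b_3-y}{b_3-x}\Big) \]
tends to the $j$th coordinate point. This holds for each $j$, so $1/\phi_w$ spans at $P'$.

\smallskip\noindent
\emph{Mode $(b)$, for a non-exceptional pair.} We use the visit of a zero. By partial fractions, the equations are
\begin{equation}\label{eq:modeb}
(y_1-z)\,\gamma(y_1)=(y_2-z)\,\gamma(y_2).
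\end{equation}
At the initial solution, $\gamma(y_1)=\gamma(y_2)\ne0$. Otherwise both forms would annihilate $1/Q_0$ and $s/Q_0$, and the pair would be exceptional.

Suppose $y_1$ is constant. Then $\gamma(y_2)$ stays proportional to the nonzero vector $\gamma(y_1)$. The function $\alpha/\beta$ is not constant, since $\alpha$ and $\beta$ have different poles. So $y_2$ is constant too, and \eqref{eq:modeb} gives $y_1=y_2$, which is false. By symmetry, this proves (i).

Suppose next that the values of $(s-z)/Q$ on $P$ are constant in $\bP^2$. They then equal their initial values, which are those of $1/B$. Hence, for some $\lambda\neq0$ and $z'$ depending on the parameters,
\[ (s-z)B-\lambda Q=(s-z')A . \]
Comparing the coefficients of $s^3$ gives $z'=z-c$. On $P'$, therefore, $(s-z)/Q$ is proportional to
\[ \frac{s-z}{(s-z')A}=\frac1A-\frac{c}{(s-z')A}. \]
Since $\ell'(1/A)=0$, the form $\ell'(\,\cdot\,/A)$ annihilates $1/(s-z')$ for general $z'$. This contradicts \eqref{eq:cauchy}. The argument for $P'$ is symmetric, so (ii) holds.

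\smallskip
By (i), a general point of the generic fiber of $\cZ_1$ has no coordinate in $\bigcup_vP_v$. So this fiber determines a component $Z$ as required, and Proposition~\ref{prop:linear} is proved.\qed

\section{Divisor classes on a general curve}\label{sec:general}

\subsection{Tripods}
Let $\Theta$ be the metric graph with two vertices $o,v$ joined by three edges of length one. Note that $3v\sim3o$ on $\Theta$.

\begin{lem}\label{lem:theta}
Every rational divisor class of degree zero on $\Theta$ contains $v-o$, or $o-v$, or a divisor $p-p'$, where $p,p'\ne o$ are rational points on two different closed edges. Either or both of $p,p'$ may equal $v$.
\end{lem}

\begin{proof}
Let $p_j(\sigma)$ be the point of the $j$th edge at distance $\sigma$ from $v$. The Abel--Jacobi isomorphism \cite[\S3]{BR} identifies $\Jac(\Theta)$ with the quotient of $\mathbf R^3$ by $\mathbf R(1,1,1)$ and by the lattice of integer vectors with sum zero. It sends $p_j(\sigma)-v$ to $\sigma$ times the $j$th basis vector.

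Represent the class by a vector of least norm among its lattice translates. Any two of its coordinates then differ by at most $1$. After subtracting the median and renumbering, it becomes $(\sigma,0,-\sigma')$ with $\sigma,\sigma'\ge0$ rational and $\sigma+\sigma'\le1$. The class is that of $p_1(\sigma)-p_3(\sigma')$. If $\sigma=1$ or $\sigma'=1$, this divisor is $\pm(o-v)$.
\end{proof}

A \emph{tripod} is a projective line $C_v$ with three marked \emph{ends}. We also allow a further projective line to be inserted at the first end, at the third end, or at both. The end then moves to the new line. These insertions correspond to the points $p,p'$ of Lemma~\ref{lem:theta} when they differ from $v$.

\begin{lem}\label{lem:tripod}
Let $N$ be a line bundle on a tripod, trivialized at the ends, of multidegree $p-p'$, $2v$ or $-2v$. Let $b\colon Z\to\bG_m^3$ be a morphism from an irreducible variety. In the first two cases, assume that $b$ satisfies no linear relation. In the first and third cases, assume the same of its coordinatewise inverse $b^{-1}$.

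Then for general $w\in Z$ there is a unique meromorphic section of $N$ with end values $b(w)$ whose divisor has the form $x-y$, $x+y$ or $-x-y$ respectively, where $x,y$ are smooth points of the corresponding components. Any given point of the tripod is different from $x$ and $y$ for general $w$.
\end{lem}

\begin{proof}
In multidegree $2v$, evaluation at the three ends is an isomorphism on $H^0(\cO(2))$. Vanishing at a given point would be a linear relation on $b$. For $-2v$, take inverses.

In multidegree $p-p'$, write $N=N_1\otimes N_2^{-1}$, where $N_1$ and $N_2$ have multidegrees $p$ and $p'$ and are compatibly trivialized at the ends. Evaluation identifies $H^0(N_i)$ with the kernel of a linear form $\mu_i$ in three variables. Its coefficients satisfy $\mu_{1j}\neq0$ for $j\ne1$ and $\mu_{2j}\neq0$ for $j\ne3$. A section of $N_i$ with nonzero end values has a single zero. This zero is a smooth point, and it determines the section up to a scalar.

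We therefore seek $u\in\bG_m^3$, up to scaling, with $\mu_2(u)=\mu_1(bu)=0$. The minors of this system are
\[ \mu_{2j}\mu_{1l}\,b_l-\mu_{2l}\mu_{1j}\,b_j\qquad(j<l). \]
They are nonzero linear forms in $b$. So for general $w$ the solution $u$ is unique and has nonzero coordinates. If $y$ were constant, then $u$ would be constant and $\mu_1(bu)=0$ would be a relation on $b$. Symmetrically, a constant $x$ would give a relation on $b^{-1}$.
\end{proof}

\subsection{The degeneration}
The next result implies Theorem~\ref{thm:difference}, since a mobile representative can be moved off any finite set.

\begin{thm}\label{thm:mobile}
A general curve of genus $g$ over an algebraically closed field $k$ has property $(M_e)$ for $e=\lceil g/2\rceil+1$.
\end{thm}

\begin{proof}
Let $V$ be a set with $m=\lfloor g/2\rfloor$ elements. Choose $\Omega\supset k$ and triples $P_v$ as in \S\ref{sec:linear}. Attach to $C_o=\bP^1_\Omega$ a tripod $C_v$ along each $P_v$. If $g$ is odd, also identify two further points $a,a'\in\bA^1\subset C_o$. The result is a stable curve of genus $g$.

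Let $\fX_0$ be a smoothing of this curve over $\Omega[[\pi]]$ with regular total space. Let $X$ be its generic fiber over the completed algebraic closure of $\Omega((\pi))$. We apply the results of \S\ref{sec:mobile} over this valued field. By Lemma~\ref{lem:open}, it suffices to show that $X$ has property $(M_e)$.

The skeleton of $\fX_0$ consists of $m$ copies of $\Theta$ glued at $o$, together with a circle if $g$ is odd. Its Jacobian is the product of the Jacobians of these pieces. Let $L\in\Pic^0(X)$, and represent its tropical class on each copy of $\Theta$ as in Lemma~\ref{lem:theta}. On the circle, represent it by a difference of two points other than $o$, possibly equal.

Whenever both $v-o$ and $o-v'$ occur, replace their sum by the equivalent divisor $2v'-2v$. After replacing $L$ by $L^{-1}$ if necessary, we may assume that no term $o-v$ remains. Let $V_1$ be the set of $v$ for which $v-o$ remains, and let $n=|V_1|$.

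Let $\fX$ be the refinement of $\fX_0$ in which all the chosen points are vertices. By Lemma~\ref{lem:extend}, $L$ extends to a line bundle $\cL$ on $\fX$ with the multidegree just described. Its degree on $C_o$ is $-n$. Trivialize it on $\bA^1\subset C_o$. For $v\in V_1$, the bundle $\cL$ has degree one on $C_v$. The end values of its sections on $C_v$ form the kernel of a form $\ell_v$ on $P_v$ with three nonzero terms.

Apply Proposition~\ref{prop:linear} to these forms, obtaining $I$, the signs $\eps_i$ and the surface $Z$. Let $\cL'$ be the tensor product of $\cL$ with the pullback of $\cO_{\fX_0}(\sum_{u\in V_1\setminus I}C_u)$. This is another extension of $L$. It has degree $-2$ on $C_u$ for $u\in V_1\setminus I$. On the union of the other components it is $\cL(\sum_uP_u)$. In particular its degree on $C_o$ is $2n-3|I|=\sum\eps_i$.

Consider representatives of the special fiber of $\cL'$ of the following type:
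\begin{itemize}
\item $|I|+2$ points $w_i$ on $C_o$, with signs $\eps_i$;
\item one zero on $C_v$ for each $v\in I$;
\item two points on each other tripod, as in Lemma~\ref{lem:tripod};
\item if $g$ is odd, a zero and a pole on the chain of lines joining $a$ to $a'$.
\end{itemize}
There are $2e$ points in all. Since $L$ has degree zero, half of them are zeros.

The section on $C_o$ with divisor $\sum\eps_iw_i$ is $\phi_w/\prod_uA_u$. It extends over the tripods with $v\in I$ exactly when \eqref{eq:system} holds. For general $w\in Z$, the zero on such a tripod is determined by $w$, and it is not constant by (ii). By (iii) and Lemma~\ref{lem:tripod}, the section extends uniquely over each other tripod, and neither point there is constant. On the chain, use coordinates in which the nodes are $0$ and $\infty$. The gluing condition then prescribes the ratio of the zero and the pole. This leaves one more parameter, which moves both points.

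So the variety of representatives has a component dominating $Z$, of dimension $2$ for even $g$ and $3$ for odd $g$. This dimension is $2e-g$. By the above and (i), no coordinate is constant on the component. Its general point is a mobile representative, and Lemma~\ref{lem:lift} yields a mobile representative of $L$.
\end{proof}

\section{The number of extra zeros and poles}\label{sec:number}

\subsection{The upper bound}

\begin{prop}\label{prop:criterion}
Let $Y$ be the special fiber of some semistable model of $X$. Suppose that every element of $\Pic^0(Y)$ has a mobile representative $\sum_{i=1}^e(\bar x_i-\bar y_i)$, with $\bar x_i$ and $\bar y_i$ on the same component for each $i$.

Then for every skeleton of $X$ and every $D\in\Div(X)$ with $\tau_*D$ principal, there are points $x_i,y_i\in X(K)$ such that $\tau(x_i)=\tau(y_i)$ and $D+\sum_{i=1}^e(x_i-y_i)$ is principal. In particular $e(X)\le e$.
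\end{prop}

\begin{proof}
Choose a semistable model $\fX$ which dominates both the model in the hypothesis and the model defining the skeleton \cite{BPR}. The skeleton of $\fX$ is obtained from the given one by attaching trees, so the retraction of $D$ to it is still principal. By Lemma~\ref{lem:extend}, $\cO(-D)$ extends to a line bundle $\cL$ of multidegree zero on $\fX$.

Pullback identifies $\Pic^0(Y)$ with $\Pic^0(\fX_k)$. Choose a mobile representative of $\cL_k$ on $Y$ which avoids the finitely many points over which $\fX_k\to Y$ is not an isomorphism. It is then a mobile representative on $\fX_k$, and Lemma~\ref{lem:lift} lifts it to $X$. The lifts $x_i$ and $y_i$ reduce to smooth points of the same component, so they have the same retraction.

For the last assertion, lift $\bar D_1$ and $\bar D_2$ to arbitrary effective divisors and let $D$ be their difference.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
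Let $U$ be the open set given by Theorem~\ref{thm:mobile}, and apply Proposition~\ref{prop:criterion} to the smooth model. The points constructed there retract to the vertex of genus $g$.
\end{proof}

\subsection{The lower bounds}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Let $e=\lfloor g/2\rfloor$, and suppose that $e(X)\le e$. Consider
\[ \delta\colon X^{2e}\to J,\qquad (x,y)\mapsto\Big[\sum(x_i-y_i)\Big]. \]
Since $2e\le g$, the fiber of $\delta$ over a general point is finite, possibly empty, and does not meet $\{x_1=y_1\}$. The group $J_0(K)$ is Zariski dense in $J$, so it contains such a point $z$. Write $z=[B-A]$, where $A$ and $B$ are effective divisors of some degree $n$ with disjoint supports.

Let $S$ be the finite set consisting of the points of $A$ and $B$ and the coordinates of the points of $\delta^{-1}(z)$. Choose skeleta $\Gamma_1\subset\Gamma_2\subset\cdots$ with edges growing towards the points of $S$. We arrange that for each $\nu$ the sets $\tau_\nu^{-1}(\tau_\nu(p))$, for $p\in S$, are disjoint closed discs, and that they shrink to $p$ as $\nu\to\infty$.

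The divisors $\tau_{\nu*}A$ and $\tau_{\nu*}B$ have disjoint supports, and they are linearly equivalent because $z\in J_0(K)$. By assumption their difference lifts with $e$ extra zeros and poles. So there are linearly equivalent effective divisors
\[ A_\nu+\sum_{i=1}^e x_{\nu i}\ \sim\ B_\nu+\sum_{i=1}^e y_{\nu i}, \]
where $A_\nu,B_\nu$ have the same retractions as $A,B$, and $\tau_\nu(x_{\nu i})=\tau_\nu(y_{\nu i})$. Then $\delta(x_\nu,y_\nu)=[B_\nu-A_\nu]$ converges to $z$.

All the points $(x_\nu,y_\nu)$ lie in the compact set
\[ T=\{(x,y)\in(X^{2e})^{\an}:\tau_1(x_1)=\tau_1(y_1)\}. \]
Hence $z\in\delta(T)$. But the analytic fiber over $z$ consists of finitely many $K$-points, and none of them lies in $T$ by the choice of $\Gamma_1$. This contradiction proves the first assertion.

Now let $X$ be hyperelliptic. Choose a function $h$ of degree two with a double zero at a point $p$. On a small disc with coordinate $t$ centered at $p$, the function $|h|$ is a constant times $|t|^2$. Choose a skeleton containing a segment $[\zeta,\zeta']$ of Gauss points of subdiscs centered at $p$. This segment lies on no cycle, so $\zeta-\zeta'$ is principal.

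Suppose the divisor of $f$ retracts to $\zeta-\zeta'$. By the slope formula \cite[\S5]{BPR}, $\log|f|$ has slope $\pm1$ along the segment. On the other hand, $|h-\lambda|=\max(|h|,|\lambda|)$ along the segment for all $\lambda\in K$. So every nonzero element of $K(h)$ has even slopes there. Thus $f\notin K(h)$ and $K(X)=K(f,h)$. The Castelnuovo--Severi inequality gives $\deg f\ge g+1$. Here $n=1$, so $e(X)\ge g$. Equality holds by \cite[Theorem~1.1]{BR}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
Part (1) combines Theorems~\ref{thm:main} and~\ref{thm:lower}. For (2), lift the divisor of the tropical function to the divisor of some $f$ by Theorem~\ref{thm:main}. By the slope formula, the tropical function differs from $-\log|f|$ on the skeleton by a constant in $\Lambda$. Rescaling $f$ removes this constant.
\end{proof}

\section{An application to curves with bad reduction}\label{sec:graph}

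When the tripods are already present in the reduction of $X$, only line bundles of multidegree zero occur, and \S\ref{sec:linear} is not needed. The hypothesis on $S$ in Theorem~\ref{thm:graph} is modelled on the strong separators of van Dobben de Bruyn and Gijswijt \cite{DG}.

\begin{proof}[Proof of Theorem~\ref{thm:graph}]
Subdivide every edge of $\Gamma$, and let $Y$ be the special fiber of the corresponding model. It is the union of the tripods $C_v$ for $v\in S$ and of disjoint connected nodal curves $Y_1,\dots,Y_c$. If $Y_j$ has arithmetic genus $g_j$, then
\[ g=\sum g_j+2|S|-c+1 . \]
Put $e=\sum g_j+|S|=g-|S|+c-1$. We verify the hypothesis of Proposition~\ref{prop:criterion} for a given $L\in\Pic^0(Y)$.

Choose $g_j$ smooth points of $Y_j$, away from the tripods, which impose independent conditions on $H^0(\omega_{Y_j})$. The Abel map is \'etale on an irreducible open neighborhood $W_j$ of this tuple. Its image is dense and open in a component of $\Pic(Y_j)$, so it meets its translate by $L|_{Y_j}$. Hence the variety
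\[ \Big\{(x,y)\in W_j\times W_j:\ \cO\Big(\sum(x_i-y_i)\Big)\cong L|_{Y_j}\Big\} \]
is nonempty and \'etale over both factors. Choose a component $Z_j$ of it. This has dimension $g_j$ and no constant coordinate.

Let $\tilde Z_j\to Z_j$ be the $\bG_m$-bundle of meromorphic sections of $L|_{Y_j}$ with these divisors, and let $\tilde Z=\prod\tilde Z_j$. The ends of each tripod lie on three different curves $Y_j$, so its three end values can be scaled independently on $\tilde Z$. Lemma~\ref{lem:tripod} therefore applies with $p=p'=v$. A general point of $\tilde Z$ extends uniquely over each tripod with one zero and one pole, neither of which is constant.

Dividing by the common scalar, we obtain a component of the variety of representatives of $L$. It has dimension $\sum g_j+c-1=2e-g$ and no constant coordinate. Its zeros and poles come in pairs on the same components of $Y$. Hence $e(X)\le e$.

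For $K_{3,m}$ we have $g=2m-2$. Take $S$ to be the part with $m$ vertices, so that $c=3$. We get $e(X)\le m=g/2+1$, and Theorem~\ref{thm:lower} gives equality.
\end{proof}

The last computation is unchanged if the other three vertices of $K_{3,m}$ are replaced by arbitrary trees. So in every even genus there are trivalent graphs such that $e(X)=g/2+1$ for every curve $X$ having one of them as its minimal skeleton, whatever the edge lengths.

\end{document}
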